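# Sharp thresholds for Cantor uniqueness along subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ constructed a nonzero trigonometric series with coefficients tending to zero whose partial sums tend to zero everywhere along a subsequence $(n_k)$. We find three sharp thresholds for such series. The coefficients can be $O(\omega(|l|)/\sqrt{|l|})$ for any $\omega\to\infty$, but not $O(1/\sqrt{|l|})$. If $n_{k+1}\asymp n_k^\lambda$, such a series exists if and only if $\lambda\ge2$. The least possible upper Minkowski dimension of the support is $2/3$. We also find the exact trade-off between decay, growth and dimension. This answers two questions of Kozma and Olevskiĭ.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$. For a distribution $T=\sum c_le(lx)$ on $\mathbb T$, put $S_nT(x)=\sum_{|l|\le n}c_le(lx)$. Given positive integers $n_1<n_2<\cdots$, we say that $T$ is **null along $(n_k)$** if
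$$T\ne0,\qquad c_l\to0,\qquad \lim_{k\to\infty}S_{n_k}T(x)=0\quad\text{for every }x\in\mathbb T.$$
We write $\overline{\dim}$ for upper Minkowski dimension.

### Previous results

By Cantor's theorem, nothing is null along the full sequence. Ulyanov conjectured that the same holds for every subsequence; see [4] for the history. Skvortsov [6] disproved the analogue for the Walsh system. Kozma and Olevskiĭ [4] disproved the conjecture itself. They proved the following.

* Some $T$ is null along some sequence. This is their main theorem.
* Nothing is null along $(n_k)$ if $n_{k+1}=n_k^{1+o(1)}$.
* If $T$ is null along some sequence, then $\overline{\dim}\operatorname{supp}T\ge(\sqrt{17}-3)/2\approx0.561$.

They also state without proof that their construction can give $n_k=\exp\exp O(k)$, and that it can give $(c_l)\in\ell^{2+\varepsilon}$. The support of their example has Hausdorff dimension 1.

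They ask for which $\lambda$ there is an example with $n_{k+1}=n_k^\lambda$. They also ask how sharp their dimension bound is, and in particular for an example of dimension less than 1. I know of no later improvement of these results. For related work on another system, see [1].

### New results

**Theorem 1.**

(a) Let $\omega:\mathbb N\to(0,\infty)$ tend to infinity. Every increasing sequence of positive integers has a subsequence along which some $T$ is null, with $|c_l|\le\omega(|l|)/\sqrt{|l|}$ for all $l\neq0$.

(b) No $T$ with $c_l=O(|l|^{-1/2})$ is null along any sequence.

Thus the threshold is not square summability. In contrast, Ivashev-Musatov [2] constructed nontrivial series converging to zero *almost* everywhere with $c_l=O((|l|\log|l|)^{-1/2})$.

For $2\le\lambda\le\infty$ and $0\le\beta<1/2$, define
$$D(\lambda,\beta)=1-\frac{(\lambda-2)(1-2\beta)}{3\lambda-2},\qquad D(\infty,\beta)=\frac23(1+\beta).$$
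With the convention $1/\infty=0$, this is the unique solution $d$ of
$$1-d=\Big(1-\frac2\lambda\Big)\Big(\frac d2-\beta\Big).\tag{1.1}$$

**Theorem 2.** Let $0\le\beta<1/2$.

(a) Suppose that $T$ is null along $(n_k)$ and $c_l=O(|l|^{-\beta})$. Put $\lambda=\limsup\log n_{k+1}/\log n_k$. Then
$$\lambda\ge2\qquad\text{and}\qquad\overline{\dim}\operatorname{supp}T\ge D(\lambda,\beta).$$

(b) Let $(n_k)$ be a given sequence, and suppose that either

* $2<\lambda\le\infty$ and $\liminf\log n_{k+1}/\log n_k\ge\lambda$, or
* $\lambda=2$ and $\inf_k n_{k+1}/n_k^2>0$.

Then some $T$ is null along the whole sequence $(n_k)$ and satisfies
$$c_l=o(|l|^{-\beta})\qquad\text{and}\qquad\overline{\dim}\operatorname{supp}T\le D(\lambda,\beta).$$

The case $\beta=0$ answers both questions.

**Corollary.** Suppose $n_{k+1}\asymp n_k^\lambda$. Then some $T$ is null along $(n_k)$ if and only if $\lambda\ge2$. In that case the minimum of $\overline{\dim}\operatorname{supp}T$ is $2\lambda/(3\lambda-2)$. The minimum over all sequences is $2/3$, and it is attained.

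For Hausdorff dimension there is no positive lower bound.

**Theorem 3.** There is a $T$, null along some sequence, whose support has lower Minkowski dimension zero, and hence Hausdorff dimension zero.

### Methods and credit

From [4] we take the localisation in §3.1, Lemma 5, and the iteration in §6. We also use their basic idea of a function with a partial sum that is small on the function's own support. The necessity of $\lambda\ge2$ comes from a more careful use of their inequality.

The new ingredient for uniqueness is to test $T$ against a *truncation* of its partial sum. The variation of this truncation is controlled by the degree of the partial sum, however large its values are.

The construction for Theorem 2(b) is an explicit infinite convolution of signed atomic measures. Infinite convolutions with optimal Fourier decay go back to Salem [5]. Most of our factors are built from fractions with prime denominators, as in Kaufman [3]. The others are built from Chebyshev polynomials. They reduce a partial sum by a factor $A$ on the support, at a cost of only $O(A)$ in total variation.

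## 2. Conventions

The letters $C,c$ denote positive constants, which may depend on data that have been fixed. In §4 they are absolute. We write $K_\delta$ for the closed $\delta$-neighbourhood of $K$, and $\|\mu\|$ for total variation.

For a compactly supported measure on $\mathbb R$, put $\hat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$. We also regard such measures, by periodisation, as measures on $\mathbb T$.

Let $\phi$ be the bump $\exp(-1/(1-x^2))$ on $(-1,1)$, normalised to have integral 1. Put $\phi_\delta(x)=\delta^{-1}\phi(x/\delta)$. We use the standard bound
$$|\hat\phi(\xi)|\le Ce^{-c\sqrt{|\xi|}}.\tag{2.1}$$

We also use Rajchman's localisation theorem [8, Theorem IX.4.9]: *if $c_l\to0$ and $\varphi\in C^\infty(\mathbb T)$, then $S_n(\varphi T)-\varphi S_nT\to0$ uniformly.* In particular,
$$c_l\to0,\quad x\notin\operatorname{supp}T\quad\Longrightarrow\quad S_nT(x)\to0.\tag{2.2}$$

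## 3. Uniqueness: Theorems 1(b) and 2(a)

Throughout this section $T$ is null along $(n_k)$, and $c_l=O(|l|^{-\beta})$ with $0\le\beta\le1/2$. Write
$$K=\operatorname{supp}T,\qquad S_n=S_nT,\qquad E_n=\sum_{|l|\le n}|c_l|^2.$$
The letter $r$ always denotes a term of $(n_k)$.

### 3.1. Reduction

Passing to the real or imaginary part, we may assume that $T$ is real. By Baire's theorem on $K$, there is an open arc $I$ meeting $K$ such that the $S_r$ are uniformly bounded on $K\cap I$.

Choose a real $\varphi\in C_c^\infty(I)$ with $\varphi T\ne0$. By Rajchman's theorem, $\varphi T$ is null along $(n_k)$, and its partial sums along $(n_k)$ are uniformly bounded on its support. Its coefficients are still $O(|l|^{-\beta})$, and its support lies in $K$. After replacing $T$ by a multiple of $\varphi T$, we may therefore assume
$$|S_r|\le1\quad\text{on }K,\quad\text{for all }r.\tag{3.1}$$
Put $d=\overline{\dim}K$. Note that $E_n\to\infty$. Otherwise $T\in L^2$ and $S_r\to T$ in $L^2$, which forces $T=0$.

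Let $G$ be a real Lipschitz function that equals $S_r$ in a neighbourhood of $K$. Then $G-S_r$ vanishes near $K$ and has summable Fourier coefficients. Mollifying it, applying $T$ and passing to the limit gives $E_r=\sum_lc_l\overline{\hat G(l)}$. Hence, for every $s\geq r$,
$$E_r\le\sqrt{E_s}\,\|G\|_2+\sum_{|l|>s}|c_l\hat G(l)|.\tag{3.2}$$

### 3.2. Truncation

Let $G$ be Lipschitz with $|G|\le3$, and put $V(G)=\int_{\mathbb T}|G'|$. For $h>0$,
$$\|G(\cdot+h)-G\|_2^2\le6\|G(\cdot+h)-G\|_1\le6hV(G).$$
Take $h=1/(4s)$, so that $|e(lh)-1|\ge\sqrt2$ for $s<|l|\le2s$. Parseval's identity gives $\sum_{s<|l|\le2s}|\hat G(l)|^2\le V(G)/s$. By Cauchy–Schwarz,
$$\sum_{s<|l|\le2s}|c_l\hat G(l)|\le Cs^{-\beta}V(G)^{1/2}.\tag{3.3}$$

Fix a smooth nondecreasing $\Phi:\mathbb R\to[-3,3]$ such that $\Phi'$ has compact support and $\Phi(y)=y$ for $|y|\le2$. By (3.1), $\Phi\circ S_r=S_r$ near $K$.

**Proof of Theorem 1(b).** Take $\beta=1/2$ and $G=\Phi\circ S_r$. The circle splits into at most $2r$ arcs on which $S_r$ is monotone, so $V(G)\le12r$. By (3.2) with $s=r$, and by (3.3),
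$$E_r\le3\sqrt{E_r}+C\sum_{j\ge0}(2^jr)^{-1/2}r^{1/2}\le3\sqrt{E_r}+C.$$
This contradicts $E_r\to\infty$. ∎

**Lemma 4.** As $r\to\infty$, we have $E_r\le r^{d/2-\beta+o(1)}$.

*Proof.* Put
$$\chi(x)=\min\{1,\max\{0,2-r\operatorname{dist}(x,K)\}\},\qquad G=\chi\cdot(\Phi\circ S_r).$$
The support of $\chi$ is covered by $N\le r^{d+o(1)}$ arcs of length $1/r$. Let $I$ be one of them. Let $\Pi$ be the Taylor polynomial of $S_r$, of degree $m=\lceil\log r\rceil$, at an endpoint of $I$.

Since $\|S_r^{(i)}\|_\infty\le Cr(2\pi r)^i$, for large $r$ we have on $I$
$$|S_r-\Pi|+|S_r'-\Pi'|\le Cr^2(2\pi)^m/m!\le r^{-2}.$$
Therefore, on $I$,
$$|(\Phi\circ S_r)'-(\Phi\circ\Pi)'|\le C|S_r-\Pi|\,|S_r'|+C|S_r'-\Pi'|\le C.$$
The polynomial $\Pi$ has at most $m$ intervals of monotonicity, so $\int_I|(\Phi\circ\Pi)'|\le6m$. Also $\int_I|\chi'|\le1$. Summing over the arcs gives $V(G)\le CN\log r$.

Use (3.3) for the $O(\log r)$ dyadic blocks between $r$ and $r^4$. For the remaining frequencies, Cauchy–Schwarz and $|G'|\le Cr^2$ give
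$$\sum_{|l|>r^4}|\hat G(l)|\le Cr^{-2}\|G'\|_2\le C.$$
Now (3.2) with $s=r$ yields
$$E_r\le3\sqrt{E_r}+Cr^{-\beta}N^{1/2}(\log r)^{3/2}+C.$$
The lemma follows because $E_r\to\infty$. ∎

### 3.3. Growth of $E_r$

The next lemma is essentially the main inequality of [4, §3].

**Lemma 5.** Fix $0<\varepsilon<1$. If $r$ is large, $s\ge2r$ and $\delta=s^{-1+\varepsilon}$, then
$$E_s\ge c\min\Big\{\frac{E_r^2}{|K_{3\delta}|},\ \frac{E_r}{(r\delta)^2}\Big\}.$$

*Proof.* Put $\chi=1_{K_{2\delta}}*\phi_\delta$ and $G=\chi S_r$. By (2.1),
$$\sum_{|l|>s}|\hat G(l)|\le Cr\sum_{|l|>s/2}|\hat\phi(\delta l)|=o(1).$$
For $x\in K_{3\delta}$, (3.1) gives
$$|S_r(x)|\le1+\Big(3\delta\int_{x-3\delta}^{x+3\delta}|S_r'|^2\Big)^{1/2}.$$
Since $\|S_r'\|_2\le2\pi r\sqrt{E_r}$, it follows that $\|G\|_2\le|K_{3\delta}|^{1/2}+Cr\delta\sqrt{E_r}$. Substitute these bounds into (3.2). ∎

**Proof of Theorem 2(a).** Put $\tau=\limsup_r\log E_r/\log r$. By Lemma 4,
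$$0\le\tau\le d/2-\beta.\tag{3.4}$$
Fix $\zeta>0$, and let $r^+$ be the first term of $(n_k)$ that is at least $r^{1+\zeta}$. If $\lambda<\infty$, then $r^+\le r^{(1+\zeta)\lambda+o(1)}$.

Let $r\to\infty$ through terms for which $\log E_r/\log r\to\tau$ and $\log r/\log r^+$ has a limit $\theta$. Then
$$\frac1{(1+\zeta)\lambda}\le\theta\le\frac1{1+\zeta}.$$
Apply Lemma 5 with $s=r^+$, using $|K_{3\delta}|\le\delta^{1-d-o(1)}$. Take logarithms, divide by $\log s$, pass to the limit, and then let $\varepsilon\to0$. The result is
$$\tau\ge\min\{2\theta\tau+1-d,\ \theta\tau+2(1-\theta)\}.$$
The second entry exceeds $\tau$, because $\theta<1$ and $\tau<2$. So $\tau\ge2\theta\tau+1-d$. Letting $\zeta\to0$ gives
$$1-d\le(1-2/\lambda)\tau.\tag{3.5}$$
If $\lambda\ge2$, then (3.4), (3.5) and (1.1) give $d\ge D(\lambda,\beta)$.

It remains to exclude $\lambda<2$. In that case (3.5) forces $\tau=0$. Choose $\zeta,\lambda',\varepsilon$ with
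$$(1+\zeta)\lambda<\lambda'<2,\qquad 1-\varepsilon>1/(1+\zeta).$$
For $s=r^+$, the second entry in Lemma 5 is at least a fixed positive power of $s$, whereas $E_s=s^{o(1)}$. Hence $E_{r^+}\ge cE_r^2$ for all large $r$.

Start from a large term $r_0$ with $\log(cE_{r_0})\ge1$, and put $r_{i+1}=r_i^+$. Then $\log(cE_{r_i})\ge2^i$, while $\log r_i\le(\lambda')^i\log r_0$. This contradicts $E_r\le Cr$. ∎

## 4. Building blocks

### 4.1. Cancelling measures

Let $\mathcal T_m$ be the Chebyshev polynomial of degree $m$, and put $\Lambda_m=\mathcal T_m(3)$. The Chebyshev recurrence gives $3^m\le\Lambda_m\le6\Lambda_{m-1}$ for $m\ge1$.

**Lemma 6.** For each $m\ge1$ there is a finitely supported real measure $\eta$ on $[1/4,3/4]\subset\mathbb T$ such that:

* $\hat\eta(0)=1$ and $\|\eta\|\le\Lambda_m$;
* the atoms of $\eta$ are $1/(2\pi m^2)$-separated;
* $|S_m\eta|\le Cm/\Lambda_m$ on the $m^{-2}$-neighbourhood of $[1/4,3/4]$.

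*Proof.* Put $z(x)=1+2\cos2\pi x\in[-1,3]$, and define
$$U=1+\mathcal T_m\circ z\ge0,\qquad P=U\Big/\int_{\mathbb T}U.$$
Since $U$ is a nonnegative trigonometric polynomial of degree $m$, we have $\Lambda_m\le U(0)\le(2m+1)\int U$. On the stated neighbourhood,
$$-1\le z\le1+4\pi m^{-2}\le\cosh(6/m),$$
so $U\le1+\cosh6$. Thus $0\le P\le Cm/\Lambda_m$ there. We now construct $\eta$ with $S_m\eta=P$.

Let $z_i=\cos(i\pi/m)$ for $0\le i\le m$, and let $\ell_i$ be the Lagrange basis polynomials for these nodes. Choose $x_i\in[1/4,1/2]$ with $z(x_i)=z_i$. Define
$$\eta=\sum_{i=0}^m\frac{w_i}2(\delta_{x_i}+\delta_{1-x_i}),\qquad w_i=\int_{\mathbb T}P(x)\ell_i(z(x))\,dx.$$
For $|q|\le m$, the function $\cos2\pi qx$ is a polynomial of degree at most $m$ in $z(x)$. It therefore equals $\sum_i\cos(2\pi qx_i)\ell_i(z(x))$. Integrating against $P$ gives $\hat P(q)=\hat\eta(q)$, as both $P$ and $\eta$ are even. So $S_m\eta=P$ and $\hat\eta(0)=1$.

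For $z\in[-1,3]$ we have $|z-z_j|\le3-z_j$, and hence $|\ell_i(z)|\le|\ell_i(3)|$. The sign of $\ell_i(3)$ is $(-1)^i=\mathcal T_m(z_i)$. Consequently
$$\|\eta\|\le\sum_i|\ell_i(3)|=\sum_i\mathcal T_m(z_i)\ell_i(3)=\Lambda_m.$$
Finally, consecutive nodes differ by at least $1-\cos(\pi/m)\ge2/m^2$. Since $|z'|\le4\pi$ and $x_m=1/2$, the separation follows. ∎

**Lemma 7.** Let $n$ be a sufficiently large integer, $L=\log n$, and $1\le A\le n$. There is a finitely supported real measure $\kappa$ such that:

1. $\operatorname{supp}\kappa$ lies in $[-L^5/n,L^5/n]$ and is $1/(nL^2)$-separated, and $\|\kappa\|\le CA$;
2. $|\hat\kappa(\xi)-1|\le(L^5\xi/n)^2+n^{-4}$ for $|\xi|\le n/L^5$;
3. $|S_n\kappa(x)|\le n/A$ if $\operatorname{dist}(x,\operatorname{supp}\kappa)\le1/(nL^2)$;
4. $|S_n\kappa(x)|\le n^{-4}$ if $L^5/n\le|x|\le1/2$.

*Proof.* Let $m\ge1$ be least with $\Lambda_m\ge A$. Then $\Lambda_m\le6A$ and $m\le L$. Take $\eta$ from Lemma 6, put $P=S_m\eta$, and extend both periodically to $\mathbb R$. With $W=L^3$ and $r=n/(m+\frac12)$, define
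$$\kappa=\sum_{y\in\mathbb R}\eta(\{y\})\phi_W(y)\,\delta_{y/r},\qquad F(x)=r\phi_W(rx)P(rx).$$
Both are supported in $|x|\le W/r\le2L^4/n$. The atoms of $\kappa$ are separated by $1/(2\pi m^2r)\ge1/(nL^2)$. Also $\|\kappa\|\le(2W+2)\Lambda_m\|\phi_W\|_\infty\le CA$. This proves (1).

Expanding $\eta$ and $P$ in Fourier series gives
$$\hat\kappa(\xi)=\sum_{q\in\mathbb Z}\hat\eta(q)\hat\phi\big(W(\xi/r-q)\big),\qquad
\hat F(\xi)=\sum_{|q|\le m}\hat\eta(q)\hat\phi\big(W(\xi/r-q)\big),$$
where $|\hat\eta(q)|\le6A$.

If $|\xi|\le n/L^5$, then $|\xi/r|\le1/2$. By (2.1), the terms of $\hat\kappa(\xi)$ with $q\ne0$ contribute at most $CAe^{-c\sqrt W}\le n^{-4}$. Since $\phi$ is even, $|\hat\phi(u)-1|\le2\pi^2u^2$. Applying this to the term $q=0$ proves (2).

We have $|l/r-q|\ge1/2$ when $|l|\le n$ and $|q|>m$, and also when $|l|>n$ and $|q|\le m$. Therefore (2.1) gives
$$\|S_n\kappa-F\|_{L^\infty(\mathbb T)}\le\sum_{|l|\le n}|\hat\kappa(l)-\hat F(l)|+\sum_{|l|>n}|\hat F(l)|\le CA(n+mr)e^{-c\sqrt W}\le n^{-4}.$$
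This proves (4).

In case (3), $rx$ lies within $m^{-2}$ of an atom of $\eta$. Hence $|F(x)|\le Crm/(WA)\le Cn/(WA)$, and (3) follows. ∎

### 4.2. Spreading measures

For large $Q$, let $\gamma_Q$ be the uniform probability measure on
$$Y_Q=\{a/p:\ p\text{ prime},\ Q<p\le2Q,\ 1\le a<p\}.$$
This set is $1/(4Q^2)$-separated. By the prime number theorem, $cQ^2/\log Q\le\#Y_Q\le4Q^2$.

**Lemma 8.** If $u$ is a nonzero integer, or a real number with $|u|\ge4Q$, then
$$|\hat\gamma_Q(u)|\le CQ^{-1}\log Q\,\log(2|u|).$$

*Proof.* We may assume $u>0$. Put $g_p=\sum_{a=1}^{p-1}e(au/p)$. It suffices to show $\sum_p|g_p|\le CQ\log(2u)$. We use that a positive integer $v$ has at most $\log v/\log Q$ prime factors exceeding $Q$.

For integer $u$ we have $g_p=p1_{p\mid u}-1$, and the bound follows.

For real $u\ge4Q$, let $v_p$ be a multiple of $p$ nearest to $u$, so that $|u-v_p|\le Q$. Summing the geometric series gives
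$$|g_p|\le\min\Big\{p,\frac p{2|u-v_p|}\Big\}\le\frac{4Q}{1+|u-v_p|}.$$
Each integer $v\in[u-Q,u+Q]$ equals $v_p$ for at most $\log(2u)/\log Q$ primes. The sum of $1/(1+|u-v|)$ over these integers is at most $C\log Q$. ∎

From now on put
$$t_j=\exp(j^3),\qquad R_j=t_{j+1}/t_j.$$
Note that $\log R_j\asymp j^2$, and that $t_{j-1}/t_j\le e^{-2j^2}$ for $j\ge3$.

**Lemma 9.** There is an absolute integer $j_*\ge3$ with the following property. For every $j\ge j_*$ and $\alpha\in[1/2,1]$ there is a finitely supported real measure $\sigma$ such that:

1. $\operatorname{supp}\sigma$ lies in $[0,1/t_j]$, is $10/t_{j+1}$-separated, and has at most $R_j^\alpha$ points;
2. $\|\sigma\|\le4^j$, and each atom has absolute mass at most $e^{Cj}R_j^{-\alpha}$;
3. $|\hat\sigma(\xi)-1|\le t_j^{-4}$ for $|\xi|\le t_{j-1}$;
4. $|\hat\sigma(\xi)|\le e^{Cj}R_j^{-\alpha/2}\log|\xi|$ for $|\xi|\ge t_{j+1}$.

*Proof.* Put $J=2j$, $Q=e^{-j}R_j^{\alpha/2}$ and $h=1/(2J^2t_j)$. For $1\le i\le J$, let $\gamma^{(i)}$ be the image of $\gamma_Q$ under $y\mapsto ih(J+y)$. Define
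$$\sigma=\sum_{i=1}^J(-1)^{i+1}\binom Ji\gamma^{(i)}.$$
The intervals $[ihJ,ih(J+1)]$ lie in $[0,1/t_j]$ and are at distance at least $h$ from each other. So for large $j$ the atoms are separated by
$$\frac h{4Q^2}\ge\frac{e^{2j}}{8J^2t_{j+1}}\ge\frac{10}{t_{j+1}}.$$
There are at most $4JQ^2\le R_j^\alpha$ atoms, each of absolute mass at most $2^J/\#Y_Q$. Also $\|\sigma\|\le2^J$. This proves (1) and (2).

By the binomial theorem,
$$1-\hat\sigma(\xi)=\int\big(1-e(-\xi h(J+y))\big)^J\,d\gamma_Q(y).$$
The absolute value is at most $(|\xi|/t_j)^J$, which gives (3).

If $|\xi|\ge t_{j+1}$, then $4Q\le ih|\xi|\le|\xi|$ for every $i$. Since $|\widehat{\gamma^{(i)}}(\xi)|=|\hat\gamma_Q(ih\xi)|$, Lemma 8 gives (4). ∎

## 5. Proof of Theorem 2(b)

Put
$$d=D(\lambda,\beta)\in[2/3,1],\qquad b=d/2-\beta\in(0,1/2],\qquad L_k=\log n_k.$$
We may delete finitely many $n_k$. So we assume that $n_1$ is as large as needed and that $L_{k+1}\ge1.9L_k$ for all $k$.

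### Step 1. Parameters

We claim that there are numbers $1\ge a_1\ge a_2\ge\cdots$ tending to $d$ such that the sequence
$$X_0=0,\qquad X_k=2X_{k-1}+(1-a_k)L_k+L_k^{3/4}\tag{5.1}$$
satisfies
$$X_k\le bL_k-L_k^{3/4}\qquad(k\ge1).\tag{5.2}$$

*Case $\lambda>2$.* Set $L_0=0$ and
$$a_k=\max\Big\{d,\ \sup_{i\ge k}\Big(1-b+2b\frac{L_{i-1}}{L_i}+2L_i^{-1/4}\Big)\Big\}.$$
By (1.1), $1-b+2b/\lambda=d<1$. Hence $a_k$ decreases to $d$, and $a_1\le1$ once enough initial terms have been deleted. If $X_{k-1}\le bL_{k-1}$, then (5.1) and the definition of $a_k$ give (5.2). So (5.2) holds by induction.

*Case $\lambda=2$.* Here $d=1$, and we take $a_k=1$. For some $B\ge0$ we have $L_{k+1}-B\ge2(L_k-B)$ for all $k$. If $L_1\ge2B$, it follows that $2^{k-i}\le2L_k/L_i$ for $i\le k$. Thus
$$X_k=\sum_{i=1}^k2^{k-i}L_i^{3/4}\le2L_k\sum_{i\ge1}L_i^{-1/4}\le CL_1^{-1/4}L_k.$$
This implies (5.2) when $n_1$ is large.

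In both cases put $A_k=\exp(X_k-X_{k-1})$. Then $1\le A_k\le n_k$.

### Step 2. The factors

Define $j_k$ by $t_{j_k}\le n_k<t_{j_k+1}$, that is, $j_k=\lfloor L_k^{1/3}\rfloor$. As $n_1$ is large,
$$j_1\ge j_*+2,\qquad j_{k+1}\ge1.2j_k\ge j_k+4.$$
Put $\alpha_j=a_k$, where $k$ is least with $j\le j_k$. Then $\alpha_j$ decreases to $d$.

Call $j\ge j_*$ *ordinary* if $|j-j_k|\ge2$ for all $k$. For $j\ge j_*$, define $\mu_j$ as follows.

* If $j$ is ordinary, $\mu_j$ is the measure of Lemma 9 with $\alpha=\alpha_j$. Put $\rho_j=1/t_j$ and $\Delta_j=10/t_{j+1}$.
* If $j=j_k$, then $\mu_j=\kappa_k$ is the measure of Lemma 7 with $n=n_k$ and $A=A_k$. Put $\rho_j=L_k^5/n_k$ and $\Delta_j=1/(n_kL_k^2)$.
* If $j=j_k\pm1$, then $\mu_j=\delta_0$. We call these factors trivial.

Let $\nu_j=\mu_{j_*}*\cdots*\mu_j$. We record three estimates.

First, Lemmas 7(2) and 9(3) give, for every $j$,
$$|\hat\mu_j(\xi)-1|\le e^{-j^2}\qquad(|\xi|\le t_{j-1}).\tag{5.3}$$

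Second, let $k$ be the number of indices $i$ with $j_i\le j$. Then $k\le j$, and Lemmas 7(1) and 9(2) give
$$\prod_{i\le k}\|\kappa_i\|\le C^ke^{X_k},\qquad\|\nu_j\|\le\exp(X_k+Cj^2).\tag{5.4}$$

Third, the geometric growth of $j_k$ gives $\sum_{j_k\le j}j_k^2\le Cj^2$. Since the product of all $R_i$ with $j_*\le i<j$ is $t_j/t_{j_*}$, we get
$$\prod_{\substack{i<j\\ i\text{ ordinary}}}R_i\ge\exp(j^3-Cj^2).\tag{5.5}$$

### Step 3. Geometry and dimension

A nontrivial factor $\mu_j$ is supported in $[-\rho_j,\rho_j]$, has $\Delta_j$-separated atoms, and satisfies $\Delta_j\le\rho_j\le1/t_{j-1}$.

If $\mu_{j'}$ is the next nontrivial factor, then $\rho_{j'}\le\Delta_j/10$. For two consecutive ordinary indices this is an equality. The other two cases read
$$\frac{L_k^5}{n_k}\le\frac1{t_{j_k-1}},\qquad\frac1{t_{j_k+2}}\le\frac1{10n_kL_k^2}.$$
They hold because $n_k/t_{j_k-1}$ and $t_{j_k+2}/n_k$ are at least $e^{2j_k^2}$, while $L_k<(j_k+1)^3$.

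It follows that the radii of all nontrivial factors after $\mu_j$ sum to at most $\Delta_j/9$. So two sums $\sum x_i$, with $x_i\in\operatorname{supp}\mu_i$, whose terms first differ at index $j$ are at distance at least $7\Delta_j/9$. For each nontrivial index $j$ we conclude:

> **(G)** The atoms of $\nu_j$ are $7\Delta_j/9$-separated. The mass of each is a product of masses of atoms, one from each factor.

Let $K$ be the compact set of all sums $\sum_{j\ge j_*}x_j$ with $x_j\in\operatorname{supp}\mu_j$. The set $K$ and the supports of all $\nu_j$ lie in $[-1/4,1/4]$.

Every $\mu_j$ has at most $R_j^{\alpha_j}$ atoms. For $j=j_k$ this holds because $\kappa_k$ has at most $2L_k^7+1$ atoms. Thus $K$ is covered by at most
$$\prod_{i=j_*}^jR_i^{\alpha_i}=t_j^{d+o(1)}$$
intervals of radius $2/t_j$. Since $\log t_{j+1}/\log t_j\to1$, we have $\overline{\dim}K\le d$.

### Step 4. The distribution and its coefficients

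By (5.3), the product
$$c_l=\prod_{j\ge j_*}\hat\mu_j(l)$$
converges for each $l$, and $c_0\ne0$.

Suppose $t_j\le|l|<t_{j+1}$ with $j\ge j_1$. Let $k$ be largest with $j_k\le j+1$, so that $L_k<(j+2)^3$. The function $L\mapsto bL-L^{3/4}$ is increasing where it is positive. So (5.2) gives
$$X_k\le b(j+2)^3-(j+2)^{9/4}.\tag{5.6}$$

By (5.3), any product of factors $|\hat\mu_i(l)|$ with distinct indices $i\ge j+2$ is at most 2. Together with (5.4) and (5.6), this gives $|\hat\nu_i(l)|\le C(1+|l|)$ uniformly in $i$ and $l$. Hence $\nu_i$ converges as a distribution to $T=\sum c_le(lx)\ne0$. The supports of the $\nu_i$ lie in shrinking neighbourhoods of $K$, so $\operatorname{supp}T\subset K$.

To estimate $c_l$, treat the factors with $i\le j+1$ as follows.

* For ordinary $i<j$, use Lemma 9(4), with $\alpha_i\ge d$ and $\log|l|\le(j+1)^3$.
* For ordinary $i\in\{j,j+1\}$, use Lemma 9(2).
* For $\kappa_1,\dots,\kappa_k$, use (5.4).

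By (5.5) and (5.6), we obtain
$$|c_l|\le\exp\Big(X_k-\frac d2j^3+Cj^2\Big)\le\exp\big(-\beta j^3-j^{9/4}+Cj^2\big).$$
Since $\log|l|=j^3+O(j^2)$, this is $o(|l|^{-\beta})$. In particular $c_l\to0$. By (2.2), $S_nT(x)\to0$ for all $x\notin K$.

### Step 5. The partial sums on $K$

Fix $k$, and write $n=n_k$, $L=L_k$, $\nu=\nu_{j_k-2}$ and $\kappa=\kappa_k$. Then
$$c_l=\hat\nu(l)\hat\kappa(l)\vartheta(l),\qquad\vartheta(l)=\prod_{j\ge j_k+2}\hat\mu_j(l).$$
For $|l|\le n$, Lemmas 9(3) and 7(2), together with $n_{k+1}\ge n^{1.9}$, give
$$|\vartheta(l)-1|\le C\sum_{j\ge j_k+2}t_j^{-4}+C\sum_{i>k}\Big(\frac{L_i^{10}n^2}{n_i^2}+n_i^{-4}\Big)\le Cn^{-1.7}.$$
By (5.2), (5.4) and $j_k^2\le L^{2/3}$, both $\|\nu\|$ and $\|\nu*\kappa\|$ are at most $Cn^{1/2}$. Therefore
$$\|S_nT-S_n(\nu*\kappa)\|_\infty\le Cn^{-0.2}.\tag{5.7}$$

Let $x\in K$. By Step 3 we can write $x=y+z+v$, where
$$y\in\operatorname{supp}\nu,\qquad z\in\operatorname{supp}\kappa,\qquad|v|\le\frac1{nL^2},\qquad|z+v|\le\frac{\Delta_{j_k-2}}9.$$
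We have
$$S_n(\nu*\kappa)(x)=\sum_{y'\in\operatorname{supp}\nu}\nu(\{y'\})\,S_n\kappa(x-y').$$
For $y'\ne y$, property (G) gives
$$1/2\ge|x-y'|\ge\tfrac23\Delta_{j_k-2}\ge L^5/n.$$
By Lemma 7(4), these terms contribute at most $\|\nu\|n^{-4}\le Cn^{-3}$ in total.

For the term $y'=y$, recall that $\alpha_j\ge a_k$ for $j\le j_k$. By (G), Lemma 9(2), (5.4) and (5.5),
$$|\nu(\{y\})|\le\exp(X_{k-1}-a_kL+CL^{2/3}).$$
By Lemma 7(3) and (5.1),
$$|S_n\kappa(x-y)|\le n/A_k=\exp(-X_{k-1}+a_kL-L^{3/4}).$$
The product of these two bounds is $\exp(CL^{2/3}-L^{3/4})$, which tends to zero.

With (5.7), this shows that $S_{n_k}T\to0$ uniformly on $K$. Hence $T$ is null along $(n_k)$, and it has the required decay and dimension. ∎

## 6. Proofs of Theorems 1(a) and 3

Here we spread the spectrum by a curved phase, a classical device in the theory of null series (compare [2]).

**Lemma 10.** Let $f\in C_c^\infty(0,1)$ and $\varepsilon>0$. There is a constant $B$ such that, for every large integer $n$, there is a smooth $g$ with $\operatorname{supp}g\subset\operatorname{supp}f$ and
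$$|\hat g(l)-\hat f(l)|\le B(n+|l|)^{-1/2}\quad(l\in\mathbb Z),\qquad|S_ng|\le\varepsilon\quad\text{on }\operatorname{supp}g.$$

*Proof.* Take $\eta$ from Lemma 6, and let $h=\eta*\phi_{1/(2m^2)}$, a smooth 1-periodic function. Then $\hat h(0)=1$, and $|S_mh|\le Cm3^{-m}$ on $\operatorname{supp}h$. Fix $m$ so large that $\|f\|_\infty|S_mh|\le\varepsilon/2$ there. Constants below may depend on $f$ and $m$.

Put $r=n/(m+\frac12)$ and $\psi(x)=x+x^2/(8m)$. On $[0,1]$ define
$$g(x)=f(x)h(r\psi(x)).$$
Then
$$\hat g(l)=\sum_q\hat h(q)I_q(l),\qquad I_q(l)=\int_0^1f(x)e(qr\psi(x)-lx)\,dx.$$
Since $1\le\psi'\le1+1/(4m)$, we have $|qr\psi'-l|\ge c(|q|r+|l|)$ in each of the following cases:

* (i) $|q|\le m$ and $|l|>n$;
* (ii) $|q|>m$ and $|l|\le n$;
* (iii) $q\ne0$ and $|l|\ge4|q|r$.

In these cases, two integrations by parts give $|I_q(l)|\le C(|q|r+|l|)^{-2}$.

For $q\ne0$, the second derivative of $qr\psi(x)-lx$ is $qr/(4m)$. Van der Corput's lemma [7, Chapter VIII, §1] therefore gives $|I_q(l)|\le C(|q|r)^{-1/2}$ for all $l$. Combining this with case (iii), we get
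$$|I_q(l)|\le C(n+|l|)^{-1/2}\qquad(q\ne0,\ l\in\mathbb Z).$$
Since $I_0(l)=\hat f(l)$ and $\hat h\in\ell^1$, the first assertion follows.

Summing the bounds in cases (i) and (ii) gives
$$\sup_{x\in[0,1]}\big|S_ng(x)-f(x)(S_mh)(r\psi(x))\big|\le C/n.$$
If $x\in\operatorname{supp}g$, then $r\psi(x)\in\operatorname{supp}h$. This proves the second assertion. ∎

**Proof of Theorem 1(a).** Decreasing $\omega$, we may assume $\omega(l)\le l^{1/4}$. Put $w(0)=1$ and $w(l)=\omega(|l|)/\sqrt{|l|}$ for $l\ne0$. Then $0<w\le1$. Because $\omega\to\infty$,
$$\sup_l\frac{(n+|l|)^{-1/2}}{w(l)}\longrightarrow0\qquad(n\to\infty).$$

Start with $n_0=1$ and $f_0\in C_c^\infty(0,1)$ with $\hat f_0(0)=1$. By Lemma 10 we can choose inductively terms $n_k>n_{k-1}$ of the given sequence, and smooth functions $f_k$ with decreasing supports, such that
$$|\hat f_k(l)-\hat f_{k-1}(l)|\le\frac{2^{-k-1}w(l)}{n_{k-1}},\qquad|S_{n_k}f_k|\le2^{-k}\quad\text{on }\operatorname{supp}f_k.\tag{6.1}$$
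The sequences $\hat f_k$ converge uniformly to a sequence $(c_l)$ with $c_l\to0$, $|c_0|\ge1/2$ and $|c_l|\le Cw(l)$. The corresponding distribution $T$ is supported in $K=\bigcap_k\operatorname{supp}f_k$. On $K$,
$$|S_{n_k}T|\le2^{-k}+\frac{2n_k+1}{n_k}\sum_{i>k}2^{-i-1}\longrightarrow0.$$
Off $K$, apply (2.2). A constant multiple of $T$ has all the required properties. ∎

**Proof of Theorem 3.** For large $Q$, put $\delta=e^{-\sqrt Q}$ and $v_Q=\gamma_Q*\phi_\delta$. Then $\hat v_Q(0)=1$. Using Lemma 8 for $0<|l|\le\delta^{-2}$, and (2.1) for $|l|>\delta^{-2}$, we see that $\sup_{l\ne0}|\hat v_Q(l)|\to0$ as $Q\to\infty$. Hence, for smooth $f$,
$$\|\widehat{fv_Q}-\hat f\|_{\ell^\infty}\le\|\hat f\|_{\ell^1}\sup_{l\ne0}|\hat v_Q(l)|\longrightarrow0.$$

Repeat the preceding proof with $w\equiv1$. At stage $k$, apply Lemma 10 to $f_{k-1}v_{Q_k}$ instead of $f_{k-1}$. If first $Q_k\ge k$ and then $n_k$ are chosen large enough, (6.1) still holds. So the limit $T$ is null along $(n_k)$.

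For every $k$, the support of $T$ is covered by at most $4Q_k^2$ arcs of length $2e^{-\sqrt{Q_k}}$. Its lower Minkowski dimension is therefore zero. ∎
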